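\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Anti-shock localization in open exclusion processes]{Anti-shock localization and current large deviations for open Asymmetric Exclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Asymmetric Simple Exclusion Process on $N$ sites between two reservoirs, conditioned on a low current, in the range where Bodineau and Derrida predicted an anti-shock. For any asymmetry such that the total drift $\nu$ diverges, the totally asymmetric case included, we derive from the microscopic dynamics the first correction to the Jensen--Varadhan cost and the limit law of the position of the anti-shock. Both undergo a transition at $\nu=(4/\delta)\log N$, where $\delta$ is the height of the anti-shock. Below this threshold the anti-shock is pinned at the centre. Above it, the position has a sine-squared law on an explicit interval, which fills the system when $\nu\gg\log N$.
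\end{abstract}

\maketitle

\section{Introduction}

Macroscopic fluctuation theory expresses the cost of an atypical current in a diffusive lattice gas through a variational problem on density profiles \cite{BD04,BDGJL}. Bodineau and Derrida \cite{BD06} analyzed this problem for the Weakly Asymmetric Simple Exclusion Process (WASEP) between two reservoirs. They assumed that the optimal profile does not depend on time, and let the drift $\nu$ diverge after the size $N$. Their first main result is that, in a range of low currents, the optimal profile becomes an anti-shock. Its cost is the one given by the Jensen--Varadhan functional \cite{J,V,QT} of the Totally Asymmetric process (TASEP). The passage to the TASEP, by setting $\nu=N$, was formal. The location of the anti-shock played no role, since the limiting cost does not depend on it.

Integrability has since given much more information on the open system. One branch of the current generating function was obtained by Bethe ansatz in \cite{dGE}, and the cumulants at finite $N$ in \cite{GLMV,L13,LP}. Lazarescu \cite{L15} assembled a dynamical phase diagram, containing an anti-shock phase, by combining such computations with the hydrodynamic prediction. The position of the anti-shock has been accessible in two special situations. For particular values of the parameters, anti-shock measures evolve as random walks \cite{BS1,BS2}. When the current vanishes at fixed $N$, perturbation theory reduces the problem to a walk among perfect anti-shocks, whose ground state is a sine \cite{L15,L17}.

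In the present paper we treat every current in the interior of the anti-shock phase and every sequence of drifts $\nu\to\infty$. We start from the microscopic process and make no assumption on the optimal profile. We determine the first correction to the Jensen--Varadhan cost and the law of the conditioned profile. These show how far the replacement $\nu=N$ can be trusted. It gives the right cost to leading order, but the conditioned profile changes at $\nu$ of order $\log N$, where the anti-shock delocalizes. To our knowledge this transition has not been noticed before. For the TASEP at a general current, the correction and the law of the position also appear to be new.

The algebraic input is the pair of transfer matrices of Lazarescu \cite{L13,LP}, which were introduced for expansions around the typical current. We use a positive version of them, far from the typical current, together with the Donsker--Varadhan inequality \cite{DV}. The reservoirs considered here only inject particles on the left and only remove them on the right.

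The model is defined in Section \ref{s:model} and the result is stated in Section \ref{s:result}. Section \ref{s:general} shows that the conditioned profile is an anti-shock, and Section \ref{s:boundary} computes its interaction with the reservoirs. Section \ref{s:from} compares the different asymmetries and transfers the result to shocks. An algebraic identity is checked in the Appendix.

\section{Exclusion process with reservoirs}\label{s:model}

\subsection{The microscopic model}

A configuration is $\eta\in\{0,1\}^N$. We write $|\eta|=\sum_i\eta_i$, and $\eta^i$ for $\eta$ flipped at site $i$. Particles jump to empty neighbouring sites, at rate $1$ to the right and at rate $q=q_N\in[0,1)$ to the left. Let $\cL$ be the generator of these bulk jumps. A particle is injected at site $1$, if it is empty, at rate $\alpha$. A particle at site $N$ is removed at rate $\beta$. We parametrize these rates by the reservoir densities $\rho_a,\rho_b\in(0,1)$:
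\[
\alpha=(1-q)\rho_a,\qquad \beta=(1-q)(1-\rho_b),\qquad
a=\frac{1-\rho_a}{\rho_a},\qquad b=\frac{\rho_b}{1-\rho_b}.
\]
The total drift is
\[
\nu=(1-q)N .
\]
A fixed $\nu$ is the weakly asymmetric scaling (our $\nu$ is twice the drift of \cite{BD06}), and $\nu=N$ is the TASEP. The number of particles injected up to time $t$ is denoted by $Q_t$.

\subsection{Large deviations}

For $u>0$, the tilted generator is
\[
Mf(\eta)=\cL f(\eta)+\alpha(1-\eta_1)\big[uf(\eta^1)-f(\eta)\big]+\beta\eta_N\big[uf(\eta^N)-f(\eta)\big].
\]
It is irreducible. Let $\Lambda=\Lambda_N(u)$ be its Perron--Frobenius eigenvalue, and let $L,R$ be positive left and right eigenvectors. The numbers of injections and removals differ by at most $N$, so
\[
\Lambda_N(u)=\lim_{t\to\infty}\frac1t\log\mathbb E\big[u^{2Q_t}\big]
\]
for any initial configuration. The tilted steady state is the probability
\[
\mu^u_N(\eta)=\frac{L(\eta)R(\eta)}{\bra L,R\ket},\qquad \bra L,R\ket=\sum_\eta L(\eta)R(\eta).
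\]

We shall use the Donsker--Varadhan inequality: for every $f>0$,
\begin{equation}\label{DV}
\mu^u_N\big[Mf/f\big]\ge\Lambda .
\end{equation}
To check it, write $f=Re^{h}$. The inequality $e^x-1\ge x$ gives $Mf/f-\Lambda\ge R^{-1}(M-\Lambda)(Rh)$, and the right side has mean zero under $\mu_N^u$.

Let $\cL'$ be the bulk generator with the rates $1$ and $q$ exchanged. A telescopic sum gives $\cL^{\top}=\cL'+(1-q)(\eta_N-\eta_1)$. Since $1-q-\alpha=a\alpha$ and $1-q-\beta=b\beta$,
\begin{equation}\label{transp}
\begin{split}
M^\top f(\eta)={}&\cL'f(\eta)+\alpha\eta_1\big[uf(\eta^1)-af(\eta)\big]\\
&+\beta(1-\eta_N)\big[uf(\eta^N)-bf(\eta)\big]+(1-q-\alpha-\beta)f(\eta).
\end{split}
\end{equation}

\section{Current large deviations in the anti-shock phase}\label{s:result}

\subsection{Main result}

Fix a density $\rho$ such that
\begin{equation}\label{phase}
0<\rho_b<1-\rho<\rho<\rho_a<1,
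\end{equation}
and set
\begin{equation}\label{param}
u=\frac{1-\rho}{\rho},\qquad
\delta=2\rho-1=\frac{1-u}{1+u},\qquad
J=\rho(1-\rho)=\frac{u}{(1+u)^2}.
\end{equation}
Condition \eqref{phase} means that $0<a,b<u<1$. The cost of reducing the current to $(1-q)J$ is
\[
G_N(J)=-\frac1{1-q}\lim_{t\to\infty}\frac1t\log\mathbb P\big(Q_t\le(1-q)Jt\big).
\]
Given this event, the fraction of time spent in each configuration converges in probability, as $t\to\infty$, to a measure $\mu_N$. Both limits are justified in Section \ref{s:reduction}.

The prediction of \cite{BD06} for $G_N(J)$ is the Jensen--Varadhan cost
\[
F(\rho,1-\rho)=\delta-2J\log\frac{\rho}{1-\rho}.
\]
We measure the position of the anti-shock through the number of particles:
\[
X(\eta)=\frac12+\frac{|\eta|-N/2}{\delta N}.
\]
Let $\rho_X(y)$ be equal to $\rho$ for $y<X$ and to $1-\rho$ for $y\ge X$.

\begin{theorem}\label{main}
Assume \eqref{phase}. Let $N\to\infty$ with $\nu\to\infty$ and
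\begin{equation}\label{xstar}
x_N=\frac{2\log N}{\delta\nu}\longrightarrow x_*\in[0,\infty].
\end{equation}
Then, in $\mu_N$-probability,
\begin{equation}\label{profile}
\sup_{x\in[0,1]}\Big|\frac1N\sum_{i\le xN}\eta_i-\int_0^x\rho_{X(\eta)}(y)\,dy\Big|\longrightarrow0 .
\end{equation}
The correction $\varepsilon_N=G_N(J)-F(\rho,1-\rho)$ and the position $X$ behave as follows.

\smallskip\noindent
{\bf Case 1 (pinned anti-shock): $x_*\ge1/2$.} One has $X\to1/2$ in probability and
\[
\varepsilon_N=\exp\Big(-\frac{\delta\nu}{2}+o(\nu)\Big).
\]

\noindent
{\bf Case 2 (delocalized anti-shock): $x_*<1/2$.} The position $X$ converges in law to the density
\begin{equation}\label{law}
\frac{2}{1-2x_*}\,\sin^2\Big(\pi\,\frac{x-x_*}{1-2x_*}\Big),\qquad x\in[x_*,1-x_*],
\end{equation}
and
\[
\varepsilon_N=\big(1+o(1)\big)\,\frac{\pi^2J}{\delta\,(1-2x_*)^2N^2}.
\]
\end{theorem}

The following heuristic picture explains the statement. In units of $1-q$, the anti-shock diffuses with coefficient $J/\delta$. A reservoir at distance $xN$ adds a cost of order $e^{-\delta\nu x}$, whereas confining a diffusion to a macroscopic interval costs $N^{-2}$. The two are comparable at $x=x_N$. The reservoirs therefore act as absorbing walls at $x_*$ and $1-x_*$, and these walls meet when $x_*=1/2$.

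\subsection{Reduction to the tilted steady state}\label{s:reduction}

Write $\delta(v)=(1-v)/(1+v)$ and define $\cE_N(v)$ by
\begin{equation}\label{defE}
\Lambda_N(v)=-(1-q)\big(\delta(v)+\cE_N(v)\big).
\end{equation}

\begin{proposition}\label{tilted}
Under the assumptions of Theorem \ref{main}, let $u_N$ be any sequence converging to $u$. Then the conclusions of the theorem hold with $\mu_N^{u_N}$ in place of $\mu_N$ and $\cE_N(u_N)$ in place of $\varepsilon_N$.
\end{proposition}

Let us first deduce the theorem. The function $\lambda_N(s)=\Lambda_N(e^{s/2})/(1-q)$ is convex and analytic on $\mathbb R$. Apply the proposition to constant sequences. It shows that $\lambda_N(s)\to\tanh(s/4)$ whenever $\max(a,b)<e^{s/2}<1$. This limit is strictly convex there, and its derivative at $2\log u$ is $J$. For large $N$ there is thus $u_N<1$ with $\lambda_N'(2\log u_N)=J$, and $u_N\to u$.

By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Q_t/((1-q)t)$ satisfies a large deviation principle at speed $(1-q)t$, with the Legendre transform of $\lambda_N$ as rate function. This transform is finite near $J$ and non-increasing to the left of $J$. Hence $G_N(J)$ exists and
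\[
G_N(J)=\max_{v>0}\big\{2J\log v+\delta(v)+\cE_N(v)\big\},
\]
with the maximum attained at $u_N$. On $(0,1)$, the function $2J\log v+\delta(v)$ has maximum $F(\rho,1-\rho)$, attained at $u$. Therefore
\[
\cE_N(u)\le\varepsilon_N\le\cE_N(u_N),
\]
and the asymptotics of $\varepsilon_N$ follow.

To identify $\mu_N$, let $W$ be a function of the configuration. The top eigenvalue of $M+\theta W$ at $u_N$ is $\Lambda_N(u_N)+\theta\mu_N^{u_N}[W]+o(\theta)$. Apply Chebyshev's inequality to $u_N^{2Q_t}\exp(\theta\int_0^tW\,ds)$, with small $\theta$ of either sign. For each $r>0$ this gives $c>0$ such that, for large $t$,
\[
\mathbb P\Big(Q_t\le(1-q)Jt,\ \Big|\frac1t\int_0^tW\,ds-\mu_N^{u_N}[W]\Big|>r\Big)\le e^{-t((1-q)G_N(J)+c)} .
\]
So $\mu_N$ exists and equals $\mu_N^{u_N}$. This completes the reduction.

\medskip

Sections \ref{s:general} and \ref{s:boundary} prove Proposition \ref{tilted}. There we write $u,\mu,\cE$ for $u_N,\mu_N^{u_N},\cE_N(u_N)$, and we compute $\rho,\delta,J,X,x_N$ from $u_N$. This does not affect the limits. The constants $C,c>0$ do not depend on $N$, and all the $o(N)$ terms are uniform in the configurations.

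\section{General estimates}\label{s:general}

\subsection{Transfer matrices}

Let $A,B\ge0$. To each word $w$ in two letters $\dd,\ee$ we associate a number $\bra w\ket=\bra w\ket_{A,B}$ by the rules of the matrix ansatz \cite{DEHP,L13}:
\begin{equation}\label{rules}
\begin{gathered}
\bra\emptyset\ket=1,\qquad\bra\dd w\ket=A\bra w\ket,\qquad\bra w\ee\ket=B\bra w\ket,\\
\bra w\,\ee\dd\,w'\ket=q\bra w\,\dd\ee\,w'\ket+(1-q)\bra ww'\ket .
\end{gathered}
\end{equation}
These rules have at most one solution, since they reduce any word to words of the form $\dd^m\ee^n$.

A solution is given by a random queue. Read the word from left to right. Each $\ee$ joins the queue. A letter $\dd$ that finds a queue of length $k$ escapes with probability $q^k$, where $0^0=1$. Otherwise it is deleted together with one member of the queue. Let $n_\dd$ be the number of escapes and $n_\ee$ the final length of the queue. Then
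\begin{equation}\label{queue}
\bra w\ket_{A,B}=\bE\big[A^{n_\dd}B^{n_\ee}\big].
\end{equation}
Indeed, the first three rules are clear. For the last one, start from a queue of length $k$. Both sides produce one escape and a queue of length $k+1$ with probability $q^{k+1}$, and leave the state unchanged otherwise. Random rules of this type occur in \cite{OP}. Related representations of the unconditioned steady state are used in \cite{SY}.

Two configurations $\eta,\xi$ define a word. Site $i$ contributes $\dd$ if $\eta_i=\xi_i=1$, contributes $\ee$ if $\eta_i=\xi_i=0$, and contributes nothing otherwise. Let $K_{A,B}(\eta,\xi)$ be the value of this word. The matrix $K_{A,B}$ is symmetric. We set
\[
T(\eta,\xi)=K_{1/u,\,1/u}(\eta,\xi),\qquad U(\eta,\xi)=K_{a/u,\,b/u}(1-\eta,1-\xi).
\]
Up to normalization and changes of basis, these are the matrices of \cite{L13}. By \eqref{queue} they have positive entries, and $U\le1$. We include the short proof of their commutation relations.

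\begin{lemma}\label{commute}
One has $MT=TM^\top$ and $M^\top U=UM$.
\end{lemma}

\begin{proof}
For any constants $\gamma,\gamma'$, let
\[
\cM f(\eta)=\cL f(\eta)+\gamma(1-\eta_1)\big[f(\eta^1)-Af(\eta)\big]+\gamma'\eta_N\big[f(\eta^N)-Bf(\eta)\big].
\]
We claim that each term of $\cM$ has the same effect on $K_{A,B}(\eta,\xi)$ whether it acts on $\eta$ or on $\xi$.

Consider a bond. If $\eta$ or $\xi$ is constant on the bond, both effects vanish. If $\eta$ and $\xi$ agree on the bond, the effects coincide. If $\eta$ is $10$ and $\xi$ is $01$, acting on $\eta$ inserts $\ee\dd-1$ in the word and acting on $\xi$ inserts $q(\dd\ee-1)$. These are equal by \eqref{rules}, and the remaining case is symmetric.

At site $1$, the effects coincide if $\eta_1=\xi_1$. Otherwise both vanish, because $\bra\dd w\ket=A\bra w\ket$. Site $N$ is treated in the same way. Thus $\cM K_{A,B}=K_{A,B}\cM^\top$.

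The operator $M$ is of the form $\cM$ with $A=B=1/u$. By \eqref{transp}, after exchanging particles and holes, $M^\top$ is of the form $\cM$ plus a constant, with $A=a/u$ and $B=b/u$.
\end{proof}

By Lemma \ref{commute}, $TL$ is a positive right eigenvector of $M$ and $UR$ is a positive left eigenvector. We can therefore normalize so that, for some $\kappa>0$,
\begin{equation}\label{LR}
\max_\eta L(\eta)=1,\qquad R=TL,\qquad \kappa L=UR .
\end{equation}

\subsection{Comparison with the totally asymmetric case}

Let $S_j=\sum_{i\le j}(\eta_i+\xi_i-1)$ for $0\le j\le N$, and define $Z$ by
\begin{equation}\label{defZ}
n_\dd=\max_jS_j+Z,\qquad n_\ee=\max_jS_j-S_N+Z .
\end{equation}
The two relations are consistent because $n_\dd-n_\ee=S_N$.

\begin{lemma}\label{compare}
(i) If $A,B>0$, flipping one site of $\eta$ or $\xi$ from $0$ to $1$ multiplies $K_{A,B}(\eta,\xi)$ by a factor between $A$ and $1/B$.

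(ii) One has $Z\ge0$ and $\bE[Z]=o(N)$. For each fixed $t\ge1$, $\bE[t^Z]\le e^{o(N)}$.
\end{lemma}

\begin{proof}
(i) The flip adds a $\dd$ or deletes an $\ee$. Just after that site, the new process has either one more escape, or a queue shorter by one. Couple the two processes by deciding each later escape with a common uniform variable. A difference of one between the queues persists until a letter escapes the shorter queue only. At that moment the queues become equal. Hence $(n_\dd,n_\ee)$ becomes $(n_\dd+1,n_\ee)$ or $(n_\dd,n_\ee-1)$.

(ii) After $j$ sites, the length of the queue is the current number of escapes minus $S_j$. It is non-negative, so $Z\ge0$. Once the number of escapes has reached $\max_jS_j+k$, the queue has length at least $k$. Each later $\dd$ then escapes with conditional probability at most $q^k$. So $Z$ is stochastically dominated by $k+\mathrm{Bin}(N,q^k)$. Choose $k=\lceil N\log\nu/\nu\rceil$. Then $k=o(N)$ and $q^k\le e^{-(1-q)k}\le1/\nu$, which proves the claim.
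\end{proof}

Let $m^j_i=\rho$ for $i\le j$ and $m^j_i=1-\rho$ for $i>j$. Let $\bB_j$ be the Bernoulli product measure with means $m^j$. By \eqref{param},
\[
u^{-(2S_j-S_N)}=J^{-N}\,\bB_j(\eta)\bB_j(\xi).
\]
Together with \eqref{queue} and \eqref{defZ}, this gives
\begin{equation}\label{Tform}
T(\eta,\xi)=J^{-N}\max_j\big\{\bB_j(\eta)\bB_j(\xi)\big\}\;\bE[u^{-2Z}],\qquad 1\le\bE[u^{-2Z}]\le e^{o(N)} .
\end{equation}
For $U$ the walk $S$ is replaced by $-S$. Jensen's inequality gives $e^{-o(N)}\le\bE[(ab/u^2)^Z]\le1$, so
\begin{equation}\label{Uform}
\log U(\eta,\xi)=\big(\min_jS_j\big)\log\frac ua-\big(S_N-\min_jS_j\big)\log\frac ub+o(N).
\end{equation}
For two real sequences, put $D(\eta,\eta')=\max_j|\sum_{i\le j}(\eta_i-\eta'_i)|$. From \eqref{LR} and \eqref{Uform},
\begin{equation}\label{lip}
|\log L(\eta)-\log L(\eta')|\le C\,D(\eta,\eta')+o(N).
\end{equation}
We also record Hoeffding's inequality in the form
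\begin{equation}\label{hoeff}
\bB_j\big(D(\eta,m^j)>\tau N\big)\le2Ne^{-2\tau^2N}.
\end{equation}

\subsection{Typical profiles}

We are going to show that, on the exponential scale $N$, the left eigenvector does not depend on the position of the anti-shock.

\begin{lemma}\label{flat}
Uniformly in $j$ and $\xi$,
\begin{equation}\label{lower}
R(\xi)\ge J^{-N}e^{-o(N)}\,\bB_j(\xi),\qquad \bra L,R\ket\ge J^{-N}e^{-o(N)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $h_j=\bB_j[\log L]\le0$. By \eqref{LR}, \eqref{Tform} and Jensen's inequality,
\begin{equation}\label{Rh}
R(\xi)\ge J^{-N}e^{h_j}\,\bB_j(\xi),\qquad\bra L,R\ket\ge J^{-N}e^{2h_j}.
\end{equation}
It suffices to prove that $\min_jh_j\ge-o(N)$.

Take $j,j'$ such that $\theta=\delta(N-j-j')/N$ satisfies $|\theta|\le(1-\rho)/2$. Let $\widetilde\bB$ be the product measure with means $m^j_i+\theta$. Its relative entropy with respect to $\bB_j$ is at most $N\theta^2/J$. From $\kappa L=UR$, \eqref{Rh} and Jensen's inequality,
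\[
\log(\kappa J^N)+\log L(\eta)\ge h_j+\widetilde\bB\big[\log U(\eta,\cdot)\big]-N\theta^2/J .
\]
Average over $\eta$ with law $\bB_{j'}$. Under $\bB_{j'}\otimes\widetilde\bB$, the mean of $S_i$ is concave in $i$. It vanishes at $i=0$, and at $i=N$ by the choice of $\theta$, so it is non-negative. Doob's inequality then shows that $-\min_iS_i$ and $|S_N|$ have expectation $O(\sqrt N)$. By \eqref{Uform},
\begin{equation}\label{step}
\log(\kappa J^N)+h_{j'}\ge h_j-C\,\frac{(N-j-j')^2}{N}-o(N).
\end{equation}

The choice $j=j'=\lfloor N/2\rfloor$ gives $\kappa J^N\ge e^{-o(N)}$. In the other direction, $U\le1$ and \eqref{Tform} imply
\[
\kappa J^N\le J^N\sum_\xi R(\xi)\le e^{o(N)}\sum_j\bB_j[L]\le e^{o(N)} .
\]
Thus $\log(\kappa J^N)=o(N)$, and $\bB_{j_0}[L]\ge e^{-o(N)}$ for some $j_0$.

Fix $\tau>0$. Since $L\le1$, \eqref{hoeff} shows that for large $N$ some $\eta$ satisfies both $D(\eta,m^{j_0})\le\tau N$ and $L(\eta)\ge e^{-o(N)}$. By \eqref{lip}, $h_{j_0}\ge-C\tau N-o(N)$. As $\tau$ is arbitrary, $h_{j_0}\ge-o(N)$.

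Finally, apply \eqref{step} to the pair $(j,N-j)$ and then to the pair $(N-j,j')$. This gives
\[
h_{j'}\ge h_j-C\,\frac{(j-j')^2}{N}-o(N)\qquad\text{for }|j-j'|\le cN .
\]
For a large fixed $n$, any site can be reached from $j_0$ in $n$ steps of length at most $N/n+1$. Hence $\min_jh_j\ge-CN/n-n\,o(N)$. Letting $N$ and then $n$ tend to infinity ends the proof.
\end{proof}

A \emph{triple} consists of $\eta$, $\xi$ and a realization of the queue for their word. For a function $\Phi$ of the triple, define
\[
\omega_\eta[\Phi]=\sum_\xi\bE\big[u^{-n_\dd-n_\ee}\,\Phi\big],\qquad
\Pi[\Phi]=\sum_\eta\mu(\eta)\,\frac{\omega_\eta[\Phi]}{\omega_\eta[1]} .
\]
If $\Phi$ depends only on $\xi$, then $\omega_\eta[\Phi]=T\Phi(\eta)$. The measure $\Pi$ is a probability, and its $\eta$-marginal is $\mu$.

Given $\tau>0$, call a triple \emph{regular} if, for some $j$,
\[
D(\eta,m^j)\le\tau N,\qquad D(\xi,m^j)\le\tau N,\qquad Z\le\tau N .
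\]
The walk $S$ built from $(m^j,m^j)$ has slope $\delta$ before $j$ and slope $-\delta$ after $j$. So \eqref{defZ} shows that, on a regular triple,
\begin{equation}\label{regular}
X(\eta),\quad X(\xi),\quad\frac{n_\dd}{\delta N},\quad1-\frac{n_\ee}{\delta N}\qquad\text{are all within }C\tau\text{ of }j/N,
\end{equation}
where $C$ does not depend on $\tau$.

\begin{lemma}\label{irregular}
For every $\tau>0$ there is $c>0$ such that, for large $N$,
\[
\sum_\eta\omega_\eta[\mathbf 1_{\rm irregular}]\le J^{-N}e^{-cN},\qquad\Pi(\text{irregular})\le e^{-cN}.
\]
\end{lemma}

\begin{proof}
Bound the maximum in \eqref{Tform} by a sum over $j$. By \eqref{hoeff}, the pairs $(\eta,\xi)$ that violate one of the first two conditions for every $j$ have total weight at most $J^{-N}e^{-2\tau^2N+o(N)}$. For the third condition, Lemma \ref{compare} gives
\[
\bE[u^{-2Z};Z>\tau N]\le u^{2\tau N}\bE[u^{-4Z}]\le u^{2\tau N}e^{o(N)} .
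\]
This proves the first estimate. Since $L\le1$ and $R(\eta)\le\omega_\eta[1]$, we have $\mu(\eta)/\omega_\eta[1]\le1/\bra L,R\ket$. The second estimate then follows from \eqref{lower}, with a smaller $c$.
\end{proof}

Lemma \ref{irregular} and \eqref{regular} prove \eqref{profile}. They also show that $X(\xi)-X(\eta)\to0$ in $\Pi$-probability, and that every limit law of $X$ is supported in $[0,1]$.

\section{Boundary effects}\label{s:boundary}

\subsection{An equation for the position}

For $\chi:\mathbb Z\to\mathbb R$, write $\Delta\chi(n)=\chi(n+1)-2\chi(n)+\chi(n-1)$ and
\begin{align*}
\widetilde\chi(n)&=(1+u)^2\chi(n)+u\,\Delta\chi(n),\\
\chi^a(n)&=\rho_a(u^{-1}-u)\big[u\chi(n-2)+(u^2-a)\chi(n-1)-au\chi(n)\big],\\
\chi^b(n)&=(1-\rho_b)(u^{-1}-u)\big[u\chi(n+2)+(u^2-b)\chi(n+1)-bu\chi(n)\big].
\end{align*}
We use the test functions $f_\chi(\eta)=\omega_\eta\big[\widetilde\chi(|\xi|)\big]$. They satisfy an exact identity, proved in the Appendix:
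\begin{equation}\label{key}
\Big(\frac{M}{1-q}+\delta\Big)f_\chi(\eta)=\omega_\eta\big[\delta u\,\Delta\chi(|\xi|)-V_\chi\big],
\end{equation}
where
\[
V_\chi=(1-\eta_1)\,\xi_1\,q^{n_\dd}\,\chi^a(|\xi|)+\eta_N(1-\xi_N)\,q^{n_\ee}\,\chi^b(|\xi|).
\]
The Laplacian describes the diffusion of the anti-shock, and $V_\chi$ its interaction with the reservoirs. The coefficients in the brackets defining $\chi^a$ and $\chi^b$ add up to $(1+u)(u-a)$ and $(1+u)(u-b)$. Both sums are positive by \eqref{phase}, so the reservoirs are repulsive.

\subsection{Upper bound on the cost}

Let $p(n)=\sum_{|\xi|=n}R(\xi)$. Pair \eqref{key} with $L$, and use \eqref{defE}, $R=TL$ and the symmetry of $T$. We get
\begin{equation}\label{pair}
\cE\sum_np(n)\widetilde\chi(n)=-\delta u\sum_np(n)\Delta\chi(n)+\sum_\eta L(\eta)\,\omega_\eta[V_\chi].
\end{equation}
Fix $0<x'<x<1/2$ and set $k=\pi/(\delta(1-2x)N)$. Choose
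\[
\chi(n)=\cos\big(k(n-N/2)\big)\quad\text{if }|n-N/2|\le\delta(1/2-x)N,\qquad\chi(n)=0\quad\text{otherwise}.
\]
Then $-\Delta\chi\le k^2\chi$ on all of $\mathbb Z$, and hence $\widetilde\chi\ge((1+u)^2-uk^2)\chi$. By \eqref{lower} with $j=\lfloor N/2\rfloor$,
\begin{equation}\label{mass}
\sum_np(n)\chi(n)\ge J^{-N}e^{-o(N)} .
\end{equation}

By Lemma \ref{compare}(i), one flip changes $R=TL$ by a factor in $[u,1/u]$. Counting the pairs of configurations that differ by one particle, we see that the ratio of $(n+1)p(n+1)$ to $(N-n)p(n)$ lies in $[u,1/u]$. The support of $\chi$ is contained in $[(1-\rho)N,\rho N]$, so
\[
\sum_np(n)\big(|\chi^a(n)|+|\chi^b(n)|\big)\le C\sum_np(n)\chi(n).
\]

If $V_\chi\ne0$, then $X(\xi)$ is within $O(1/N)$ of $[x,1-x]$. Take $\tau$ small in terms of $x-x'$. On a regular triple with $V_\chi\neq0$, \eqref{regular} gives $n_\dd,n_\ee\ge\delta Nx'$, so that $q^{n_\dd},q^{n_\ee}\le e^{-\delta\nu x'}$. The irregular triples are controlled by $L\le1$, Lemma \ref{irregular} and \eqref{mass}. The last term of \eqref{pair} is therefore at most
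\[
\big(Ce^{-\delta\nu x'}+e^{-cN}\big)\sum_np(n)\chi(n).
\]
Since $\delta uk^2/(1+u)^2=\delta Jk^2$, we obtain
\begin{equation}\label{upper}
\cE\le\big(1+o(1)\big)\frac{\pi^2J}{\delta(1-2x)^2N^2}+Ce^{-\delta\nu x'}\qquad(0<x'<x<1/2).
\end{equation}

Recall that $N^{-2}=e^{-\delta\nu x_N}$, and let $y=\min(x_*,1/2)$. If $x'<y$, the first term in \eqref{upper} is bounded by a multiple of the second. Thus
\begin{equation}\label{upper1}
\cE\le C(x')\,e^{-\delta\nu x'}\qquad\text{for every }0<x'<y.
\end{equation}
If $x_*<1/2$ and $x'>x_*$, the second term in \eqref{upper} is $o(N^{-2})$. Letting $x\downarrow x_*$ gives
\begin{equation}\label{upper2}
\limsup_{N\to\infty}N^2\cE\le\frac{\pi^2J}{\delta(1-2x_*)^2}.
\end{equation}

\subsection{Lower bound and law of the position}

If $\widetilde\chi>0$ on $\{0,\dots,N\}$, then \eqref{DV} and \eqref{key} give
\begin{equation}\label{DVchi}
\cE\ge\sum_\eta\mu(\eta)\,\frac{\omega_\eta\big[-\delta u\,\Delta\chi(|\xi|)+V_\chi\big]}{\omega_\eta\big[\widetilde\chi(|\xi|)\big]} .
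\end{equation}

\noindent
{\bf Location of the walls.}
Suppose that $x_*>0$. Then $\nu=O(\log N)$ and $q\to1$. The choice $\chi\equiv1$ in \eqref{DVchi} yields
\[
\Pi\big[(1-\eta_1)\xi_1q^{n_\dd}+\eta_N(1-\xi_N)q^{n_\ee}\big]\le C\cE .
\]
The contribution of a pair $(\eta,\xi)$ to $\Pi[q^{n_\dd}]$ is
\[
\frac{L(\eta)R(\eta)}{\bra L,R\ket\,\omega_\eta[1]}\;K_{q/u,\,1/u}(\eta,\xi).
\]
By Lemma \ref{compare}(i) and \eqref{LR}, each of $L$, $R$, $\omega_\eta[1]$ and $K_{q/u,1/u}$ changes by a bounded factor when $\eta_1$ or $\xi_1$ is flipped. The factor $(1-\eta_1)\xi_1$ can thus be removed at the price of a constant. The same holds at site $N$, and so
\[
\Pi\big[q^{n_\dd}+q^{n_\ee}\big]\le C\cE .
\]

Let $0<x\le1/2$ and $x''>x$, and take $\tau$ small in terms of $x''-x$. On a regular triple with $X(\eta)\notin(x,1-x)$, we have $\min(n_\dd,n_\ee)\le\delta N(x+C\tau)$. Since $-\log q\sim1-q$, this implies $q^{n_\dd}+q^{n_\ee}\ge e^{-\delta\nu x''}$ for large $N$. Markov's inequality and Lemma \ref{irregular} give
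\begin{equation}\label{walls}
\mu\big(X\notin(x,1-x)\big)\le C\cE\,e^{\delta\nu x''}+e^{-cN}.
\end{equation}
For $x<y$, choose $x<x''<x'<y$ and use \eqref{upper1}. The right side of \eqref{walls} then tends to $0$. Hence every limit law of $X$ is supported in $[y,1-y]$. For $x_*=0$ this was already shown at the end of Section \ref{s:general}.

\medskip\noindent
{\bf Case 1: $x_*\ge1/2$.}
Here $y=1/2$, so $X\to1/2$ in probability. For $x=1/2$ the left side of \eqref{walls} equals $1$. Therefore $\cE\ge ce^{-\delta\nu x''}$ for every $x''>1/2$. With \eqref{upper1}, this proves that $\log\cE=-\delta\nu/2+o(\nu)$.

\medskip\noindent
{\bf Case 2: $x_*<1/2$.}
Let $\psi$ be a smooth positive function on $\mathbb R$, and take
\[
\chi(n)=\psi\Big(\frac12+\frac{n-N/2}{\delta N}\Big).
\]
For large $N$, the functions $\chi^a$ and $\chi^b$ are positive on $\{0,\dots,N\}$. So $V_\chi\ge0$, and it can be dropped from \eqref{DVchi}. Uniformly in $\xi$,
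\[
\Delta\chi(|\xi|)=\frac{\psi''(X(\xi))}{\delta^2N^2}+O(N^{-3}),\qquad
\widetilde\chi(|\xi|)=(1+u)^2\psi(X(\xi))+O(N^{-2}).
\]
Since $X(\xi)-X(\eta)\to0$ in $\Pi$-probability, and $\psi$ is bounded below on the range of $X$, we obtain
\[
N^2\cE\ge\frac J\delta\;\mu\Big[-\frac{\psi''}{\psi}(X)\Big]+o(1).
\]
Consider a subsequence along which $X$ has a limit law $P$. This law is supported in $I=[x_*,1-x_*]$. Along the subsequence,
\begin{equation}\label{limitDV}
\liminf N^2\cE\ge\frac J\delta\int_I-\frac{\psi''}{\psi}\,dP .
\end{equation}
This holds for every $\psi$ that is smooth and positive on a neighbourhood of $I$, because such a function can be modified away from $I$.

Put $t=\pi(x-x_*)/(1-2x_*)\in[0,\pi]$. For small $\theta>0$, let $t_\theta=\theta+(1-2\theta/\pi)t$. For an integer $n\ge2$ and $|s|<1/n$, choose
\[
\psi=\sin t_\theta+s\sin(nt_\theta).
\]
The function $W_n(t)=\sin(nt)/\sin t$ is a polynomial of degree $n-1$ in $\cos t$, and $|W_n|\le n$. So $\psi$ is positive on a neighbourhood of $I$, and
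\[
-\frac{\psi''}{\psi}=\frac{(\pi-2\theta)^2}{(1-2x_*)^2}\Big(1+(n^2-1)\frac{sW_n(t_\theta)}{1+sW_n(t_\theta)}\Big).
\]
Let $\theta\to0$ in \eqref{limitDV}. For $s=0$ we get the lower bound matching \eqref{upper2}. For general $s$, comparison with \eqref{upper2} gives
\[
\int_I\frac{sW_n(t)}{1+sW_n(t)}\,dP\le0 .
\]
Divide by $|s|$ and let $s\to0$ from both sides. Then $\int_IW_n(t)\,dP=0$ for all $n\ge2$. These relations determine all the moments of $\cos t$, hence the law of $t$. They are satisfied by the measure $\frac2\pi\sin^2t\,dt$. Thus $P$ is the law \eqref{law}, whatever the subsequence. This completes the proof of Proposition \ref{tilted}, and hence of Theorem \ref{main}.

\section{From weak to total asymmetry}\label{s:from}

\subsection{The order of the limits}

Condition \eqref{xstar} always holds along subsequences. Therefore $G_N(J)\to F(\rho,1-\rho)$ as soon as $\nu\to\infty$, at whatever speed. The leading cost does not distinguish the WASEP from the TASEP, but the profile does.

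If $\nu$ diverges slowly, the anti-shock sits at the centre. This agrees with the time-independent variational problem of \cite{BD06}. The integral that fixes the length of the optimal profile there has the same logarithmic divergence at $\rho$ and at $1-\rho$, so the two plateaus have asymptotically equal lengths.

If $\nu\sim\ell\log N$ with $\ell>4/\delta$, the position remains random. It is spread over an interval of length $1-4/(\delta\ell)$.

If $\nu\gg\log N$, and in particular for the TASEP, then $X$ has limit density $2\sin^2(\pi x)$ and
\[
G_N(J)=F(\rho,1-\rho)+\frac{\pi^2\rho(1-\rho)}{(2\rho-1)N^2}+o(N^{-2}).
\]
By \eqref{profile}, the mean conditioned density converges weakly to
\[
1-\rho+(2\rho-1)\Big(1-x+\frac{\sin2\pi x}{2\pi}\Big).
\]
None of these limits depends on $\rho_a$ or $\rho_b$.

\subsection{Shocks conditioned on a high current}

Keep the assumptions of Theorem \ref{main}, and consider the process with reservoir densities $1-\rho_a$ on the left and $1-\rho_b$ on the right. Its boundary rates are $a\alpha$ and $b\beta$.

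Exchange particles and holes in \eqref{transp}. Up to the constant $1-q-\alpha-\beta$, the result is the generator of this new process, with a weight $u/a$ per injection and $u/b$ per removal. Conjugation by $(a/b)^{|\eta|/2}$ turns both weights into $u/\sqrt{ab}$, which is larger than $1$. Neither transposition nor conjugation changes the product $LR$.

The argument of Section \ref{s:reduction} therefore applies to the new process conditioned on $Q_t\ge(1-q)Jt$. In units of $1-q$, the cost of this event is exactly
\[
G_N(J)-J\log(ab)-(\rho_a-\rho_b),
\]
and the conditioned measure is the image of $\mu_N$ under $\eta\mapsto1-\eta$. The profile is now a shock from $1-\rho$ to $\rho$. Its position has the law given in Theorem \ref{main}, with the same transition. For comparison, at fixed $q$ the unconditioned shock on the coexistence line is uniformly distributed \cite{WWY}.

\section{Conclusion}

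We have derived the anti-shock cost of \cite{BD06} from the microscopic dynamics, together with its first correction and the law of the conditioned profile, for all diverging drifts. The Jensen--Varadhan functional is degenerate with respect to the position of the anti-shock. The degeneracy is lifted by a competition between diffusion and an exponentially weak repulsion from the reservoirs, and this produces a transition at $\nu=(4/\delta)\log N$.

Some cases are not covered. The reservoirs of \cite{BD06} can both inject and remove particles. The commutation relations extend to such rates \cite{L13}, but the positive representation \eqref{queue} is specific to the rates used here. The estimates on $U$ require $\rho_a<1$ and $\rho_b>0$. The strict inequalities $\rho<\rho_a$ and $\rho_b<1-\rho$ are needed for the reservoirs to be repulsive, and other laws should appear when one of them becomes an equality. Finally, \eqref{key} suggests that in Case 2 the position evolves, on the time scale $N^2/(1-q)$, as a Brownian motion conditioned to stay in $[x_*,1-x_*]$. We have not proved this dynamical statement.

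\section{Appendix}

We prove \eqref{key}. The starting point is the pair of relations
\begin{equation}\label{edge}
\begin{split}
\bra w\ket_{A,B}-A\bra\ee w\ket_{A,B}&=(1-AB)\bra w\ket_{qA,B},\\
\bra w\ket_{A,B}-B\bra w\dd\ket_{A,B}&=(1-AB)\bra w\ket_{A,qB}.
\end{split}
\end{equation}
Call $[w]$ the left side of the first relation. Then $[\emptyset]=1-AB$, and $[\,\cdot\,]$ inherits the last two rules of \eqref{rules}. Moreover
\[
[\dd w]=A\bra w\ket-A\big(qA\bra\ee w\ket+(1-q)\bra w\ket\big)=qA\,[w].
\]
These properties determine $[\,\cdot\,]$, which proves the first relation. The second follows because the rules are invariant under reversing the words and exchanging $\dd$ with $\ee$ and $A$ with $B$.

The identity \eqref{key} is linear in $\chi$ and involves only finitely many of its values. It is therefore enough to treat $\chi(n)=z^n$ for $z>0$. Let $\phi(\xi)=z^{|\xi|}$ and $r=T\phi$. Since $\cL'\phi=0$, Lemma \ref{commute} and \eqref{transp} give
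\begin{equation}\label{Mr}
Mr=TM^\top\phi=\alpha\Big(\frac uz-a\Big)T[\xi_1\phi]+\beta(uz-b)\,T[(1-\xi_N)\phi]+(1-q-\alpha-\beta)\,r .
\end{equation}

Fix $\xi_2,\dots,\xi_N$, and let $w$ be the word of the sites $2,\dots,N$. If $\eta_1=1$, the values $\xi_1=1$ and $\xi_1=0$ have weights $(z/u)\bra w\ket$ and $\bra w\ket$. The first is a fraction $z/(u+z)$ of their sum. If $\eta_1=0$, the weights are $z\bra w\ket$ and $\bra\ee w\ket$. In that case, by \eqref{edge} with $A=B=1/u$,
\[
z\bra w\ket-\frac z{u+z}\big(z\bra w\ket+\bra\ee w\ket\big)
=\frac{z}{u+z}\big(u\bra w\ket-\bra\ee w\ket\big)
=-\frac{u^{-1}-u}{u+z}\,z\,\bra w\ket_{q/u,\,1/u}.
\]
Sum over $\xi_2,\dots,\xi_N$ and use \eqref{queue}. This gives
\[
T[\xi_1\phi](\eta)=\frac z{u+z}\,r(\eta)-\frac{u^{-1}-u}{u+z}\;\omega_\eta\big[(1-\eta_1)\xi_1q^{n_\dd}z^{|\xi|}\big].
\]
The same computation at site $N$, with the second relation in \eqref{edge}, gives
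\[
T[(1-\xi_N)\phi](\eta)=\frac1{1+uz}\,r(\eta)-\frac{(u^{-1}-u)z}{1+uz}\;\omega_\eta\big[\eta_N(1-\xi_N)q^{n_\ee}z^{|\xi|}\big].
\]

Insert these two formulas in \eqref{Mr}. As $\alpha(1+a)=\beta(1+b)=1-q$, the coefficient of $r$ is
\[
(1-q)\Big(1-\frac z{u+z}-\frac1{1+uz}\Big)=-(1-q)\frac{(1-u^2)z}{(u+z)(1+uz)} .
\]
Now multiply by $(u+z)(1+uz)/z$, which is the ratio $\widetilde\chi/\chi$. The two boundary terms acquire the factors
\begin{align*}
(u/z-a)(1/z+u)&=uz^{-2}+(u^2-a)z^{-1}-au,\\
(uz-b)(u+z)&=uz^2+(u^2-b)z-bu,
\end{align*}
which are those in the definitions of $\chi^a$ and $\chi^b$. Hence
\[
\frac{Mf_\chi(\eta)}{1-q}=-\omega_\eta\big[(1-u^2)\chi(|\xi|)+V_\chi\big].
\]
Since $\delta\widetilde\chi=(1-u^2)\chi+\delta u\,\Delta\chi$, this is \eqref{key}.

\end{document}
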